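\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{tA}{Theorem A}
\newtheorem*{tB}{Theorem B}

\begin{document}
\title[The generalized MacMahon formula]{An elementary proof of the generalized MacMahon formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Vuleti\'c's two-parameter generalization of MacMahon's formula for plane partitions. The proof uses no Macdonald polynomials and no other symmetric functions. Its only tools are the $q$-binomial theorem and the sum of the residues of one rational function.
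\end{abstract}

\maketitle

\section{Introduction}

A plane partition is an array $\pi=(\pi(i,j))_{i,j\geq1}$ of nonnegative integers, almost all zero, that is nonincreasing in $i$ and in $j$. Its \emph{boxes} are the positions of the nonzero entries, and $|\pi|$ is the sum of the entries. Let $\cP$ be the set of plane partitions, and let $\cP(r,c)$ consist of those whose boxes lie in the first $r$ rows and the first $c$ columns. MacMahon's formula states that
$$
\sum_{\pi\in\cP}s^{|\pi|}=\prod_{n=1}^\infty\frac1{(1-s^n)^n}.
$$

Vuleti\'c \cite{V} deformed this formula by means of two weights. For integers $n,m\geq0$ put
$$
f(n,m)=\prod_{i=0}^{n-1}\frac{1-q^it^{m+1}}{1-q^{i+1}t^m}.
$$
The first weight is $F_\pi(q,t)=\prod F_\pi(i,j)$, where the product is over the boxes of $\pi$ and, with $v=\pi(i,j)$,
\begin{equation}\label{F}
F_\pi(i,j)=\prod_{m=0}^\infty
\frac{f(v-\pi(i+m+1,j+m),m)\,f(v-\pi(i+m,j+m+1),m)}
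{f(v-\pi(i+m,j+m),m)\,f(v-\pi(i+m+1,j+m+1),m)}.
\end{equation}

For the second weight, call two boxes adjacent if they share a side. The \emph{level} of a box $(i,j)$ is the least $h\geq1$ with $\pi(i+h,j+h)<\pi(i,j)$. A \emph{border component} is a maximal connected set $B$ of boxes that have a common entry and a common level $h(B)$. Then
$$
A_\pi(t)=\prod_B\bigl(1-t^{h(B)}\bigr),
$$
where $B$ runs over the border components of $\pi$.

Write $(z;q)_\infty=\prod_{n\geq0}(1-zq^n)$. We prove the two main theorems of \cite{V}.

\begin{tA}(Macdonald's case) For all $r,c\geq1$,
$$
\sum_{\pi\in\cP(r,c)}F_\pi(q,t)s^{|\pi|}
=\prod_{i=1}^r\prod_{j=1}^c\frac{(ts^{i+j-1};q)_\infty}{(s^{i+j-1};q)_\infty}.
$$
Consequently,
$$
\sum_{\pi\in\cP}F_\pi(q,t)s^{|\pi|}
=\prod_{n=1}^\infty\left[\frac{(ts^n;q)_\infty}{(s^n;q)_\infty}\right]^n.
$$
\end{tA}

\begin{tB}(Hall--Littlewood's case) For all $r,c\geq1$,
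$$
\sum_{\pi\in\cP(r,c)}A_\pi(t)s^{|\pi|}
=\prod_{i=1}^r\prod_{j=1}^c\frac{1-ts^{i+j-1}}{1-s^{i+j-1}}.
$$
Consequently,
$$
\sum_{\pi\in\cP}A_\pi(t)s^{|\pi|}=\prod_{n=1}^\infty\left(\frac{1-ts^n}{1-s^n}\right)^n.
$$
\end{tB}

In each theorem the second formula follows from the first, because the coefficient of $s^n$ does not change once $r,c\geq n$.

The proof of Theorem A in \cite{V} cuts $\pi$ into diagonals, as in Okounkov and Reshetikhin \cite{OR}. Okada \cite{O} streamlined it and extended it to arbitrary shapes. Both proofs take two results from the theory of Macdonald polynomials: the explicit Pieri coefficients and the skew Cauchy identity. These results carry the real difficulty. In \cite[Chapter VI]{Mac} they come after the construction of the polynomials, their orthogonality, the duality theorem and the evaluation symmetry. Theorem B has further proofs, by fermions \cite{FW} and by Hall--Littlewood functions \cite{CSV}. A proof for general $q,t$ by a randomized RSK correspondence is not available; see \cite{SV}.

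We also cut $\pi$ into diagonals, but we prove the required exchange relation (Proposition \ref{exchange}) directly. Its two sides depend on a pair of partitions and satisfy the same linear difference equation. At an extremal pair where the sides differ, that equation has only two terms, and it shows that the discrepancy cannot shrink when both first parts are increased. As the first parts go to infinity, however, the relation turns into the same relation with one part fewer. By induction there is no discrepancy.

We have not found this argument in the literature, but its ingredients have known sources. Our difference operators are the first Macdonald--Ruijsenaars operators \cite{Mac,R}, with $t$ replaced by $q/t$. Lemmas \ref{adjoint} and \ref{kernel} are lattice forms of their symmetry and of their kernel identity \cite[VI.9, VI.3]{Mac}, \cite{KN}. These two facts are combined in the same way in the theory of Baxter operators \cite{BDKK1}. The extremal step is modelled on the uniqueness of asymptotically free eigenfunctions \cite{NS}. Sending a first part to infinity is used in \cite{SV} to relate the skew Cauchy identity to the symmetry of Macdonald polynomials. The closest direct results are the proofs of a hypergeometric transformation of the same type as Proposition \ref{exchange}, with generic variables in place of partitions. They go through multiple principal specialization of a theta function identity \cite{LSW,HLNR}, or through cancellation of the poles of the multiple sums \cite{BDKK2}. Neither technique is needed here.

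Theorem A is proved in Subsection \ref{sA} and Theorem B in Subsection \ref{sB}. Section \ref{sC} records the consequence for strict plane partitions.

\section{Generalized MacMahon's formula}

\subsection{Macdonald's case}\label{sA}

We define weights on diagonals in Section \ref{s1} and find difference equations for them in Section \ref{s2}. These give the exchange relation in Section \ref{s3}, and Theorem A follows in Section \ref{s4}.

The function $\Phi(z)=(tz;q)_\infty/(z;q)_\infty$ satisfies $(1-z)\Phi(z)=(1-tz)\Phi(qz)$. Comparing coefficients gives the $q$-binomial theorem
\begin{equation}\label{qbin}
\frac{(tz;q)_\infty}{(z;q)_\infty}=\sum_{k\geq0}f(k,0)z^k.
\end{equation}
Thus every coefficient in Theorem A is a rational function of $q$ and $t$. It is therefore enough to treat real parameters with
$$
0<t<q<1,\qquad \log t/\log q\ \text{ irrational}.
$$
We fix such parameters and put $\tau=q/t>1$.

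\subsubsection{\bf The weight functions}\label{s1}

Let $g(x)=(qx;q)_\infty/(tx;q)_\infty$. Then
\begin{equation}\label{g}
g(0)=1,\qquad \frac{g(qx)}{g(x)}=\frac{1-tx}{1-qx},\qquad f(n,m)=\frac{g(q^nt^m)}{g(t^m)}.
\end{equation}
For integers $n$ and $m\geq0$, the function $g$ is analytic at $q^nt^m$. It vanishes there exactly when $m=0$ and $n<0$.

For $\lambda\in\Z^n$ write $|\lambda|=\sum\lambda_i$ and $\bar\lambda=(\lambda_2,\dots,\lambda_n)$. The unit vectors are $e_1,\dots,e_n$, and $\Z^0=\{\emptyset\}$. For $\lambda\in\Z^n$ and $\mu$ in $\Z^n$ or $\Z^{n-1}$, set
$$
I(\lambda,\mu)=\prod_{i\leq j}g(q^{\lambda_i-\mu_j}t^{j-i})\prod_{i>j}g(q^{\mu_j-\lambda_i}t^{i-j-1}).
$$
This is nonzero exactly when $\lambda_1\geq\mu_1\geq\lambda_2\geq\mu_2\geq\cdots$, a condition we write as $\lambda\succ\mu$. In particular, it vanishes unless both vectors are nonincreasing. For nonincreasing $\lambda$ set
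$$
N(\lambda)=\prod_{i<j}\frac1{g(q^{\lambda_i-\lambda_j}t^{j-i})\,g(q^{\lambda_i-\lambda_j}t^{j-i-1})},
$$
and put $N(\lambda)=0$ for all other $\lambda$.

Since $g(0)=1$, the following limits hold as $p\to\infty$:
\begin{gather}
I(\lambda+pe_1,\mu)\to I(\mu,\bar\lambda),\label{lim1}\\
I(\lambda+pe_1,\mu+pe_1)\to g(q^{\lambda_1-\mu_1})I(\bar\lambda,\bar\mu),\qquad
N(\lambda+pe_1)\to N(\bar\lambda).\label{lim2}
\end{gather}

\subsubsection{\bf Difference operators}\label{s2}

Let
$$
\alpha(x)=\frac{1-\tau x}{1-x},\qquad \beta(x)=\frac{1-x/\tau}{1-x}=\tau^{-1}\alpha(1/x).
$$
For $\lambda\in\Z^n$ and $i<j$ write $x_{ij}=q^{\lambda_i-\lambda_j}t^{j-i}$, which is never $1$, and put
$$
u_i(\lambda)=\prod_{k<i}\beta(x_{ki})\prod_{k>i}\alpha(x_{ik}),\qquad
d_i(\lambda)=\prod_{k<i}\alpha(x_{ki})\prod_{k>i}\beta(x_{ik}).
$$
If $\lambda$ is nonincreasing then $0<x_{ij}\leq t$, and hence
\begin{equation}\label{ineq}
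0<u_1(\lambda)\leq1\leq d_1(\lambda).
\end{equation}
Define operators on functions $\xi$ on $\Z^n$ by
$$
(U\xi)(\lambda)=\sum_iu_i(\lambda)\xi(\lambda+e_i),\qquad
(D\xi)(\lambda)=\sum_id_i(\lambda)\xi(\lambda-e_i).
$$
A subscript on $U$ or $D$ names the variable on which it acts.

\begin{lemma}\label{adjoint}
Let $\xi$ and $\eta$ be supported on nonincreasing vectors in $\Z^n$. Assume that one of them is nonzero at only finitely many vectors of each given sum. Then for every integer $l$,
$$
\sum_{|\lambda|=l+1}N(\lambda)\,(D\xi)(\lambda)\,\eta(\lambda)
=\sum_{|\lambda|=l}N(\lambda)\,\xi(\lambda)\,(U\eta)(\lambda).
$$
\end{lemma}

\begin{proof}
Compare the coefficients of $\xi(\lambda)\eta(\lambda+e_i)$. We need
$$
N(\lambda+e_i)\,d_i(\lambda+e_i)=N(\lambda)\,u_i(\lambda)
$$
when $\lambda$ and $\lambda+e_i$ are both nonincreasing. We have $N=\prod_{j<k}\omega(x_{jk})$ with $\omega(x)=1/(g(x)g(x/t))$, and \eqref{g} gives
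$$
\omega(qx)\beta(qx)=\omega(x)\alpha(x).
$$
Adding $e_i$ multiplies $x_{ik}$ by $q$ for $k>i$, and divides $x_{ki}$ by $q$ for $k<i$. So the claim is the product of these identities, taken at $x=x_{ik}$ for $k>i$ and at $x=x_{ki}/q$ for $k<i$.
\end{proof}

\begin{lemma}\label{kernel}
For $\lambda,\nu\in\Z^n$ and $\mu\in\Z^{n-1}$,
\begin{align}
U_\lambda I(\lambda,\mu)&=(D_\mu+1)I(\lambda,\mu),\label{ka}\\
U_\nu I(\lambda,\nu)&=D_\lambda I(\lambda,\nu).\label{kb}
\end{align}
\end{lemma}

\begin{proof}
Each term of \eqref{ka} varies continuously when a small real $\varepsilon$ is added to all entries of $\mu$. So it suffices to prove \eqref{ka} after such a shift, with $\varepsilon\neq0$. Put
$$
X_i=q^{\lambda_i}t^{-i},\qquad Y_j=q^{\mu_j}t^{-j},\qquad \rho_{ij}=\frac{Y_j-tX_i}{Y_j-qX_i}.
$$
After the shift, $I(\lambda,\mu)\neq0$ and the $2n-1$ numbers $qX_i$, $Y_j$ are distinct.

The factor of $I(\lambda,\mu)$ involving $\lambda_i$ and $\mu_j$ is $g(X_i/Y_j)$ if $i\leq j$, and $g(Y_j/(tX_i))$ if $i>j$. By \eqref{g}, raising $\lambda_i$ by $1$ or lowering $\mu_j$ by $1$ multiplies it by $\rho_{ij}$ in the first case and by $\tau\rho_{ij}$ in the second. Using $\beta(x)=\tau^{-1}\alpha(1/x)$, we get
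\begin{align*}
a_i&:=u_i(\lambda)\frac{I(\lambda+e_i,\mu)}{I(\lambda,\mu)}=\prod_{k\neq i}\alpha(X_i/X_k)\prod_j\rho_{ij},\\
b_j&:=d_j(\mu)\frac{I(\lambda,\mu-e_j)}{I(\lambda,\mu)}=\tau\prod_{k\neq j}\alpha(Y_k/Y_j)\prod_i\rho_{ij}.
\end{align*}
The rational function
$$
\frac1w\prod_{i=1}^n\frac{w-tX_i}{w-qX_i}\prod_{j=1}^{n-1}\frac{w-\tau Y_j}{w-Y_j}
$$
has residue $\tau^{-1}$ at $0$, residue $(1-\tau^{-1})a_i$ at $qX_i$, and residue $-(1-\tau^{-1})b_j$ at $Y_j$. It behaves like $1/w$ at infinity, so these residues add up to $1$. Hence $\sum a_i-\sum b_j=1$, which is \eqref{ka}.

Now apply \eqref{ka} to $I(\nu',\lambda)$, where $\nu'=(p,\nu_1,\dots,\nu_n)$, and let $p\to\infty$. Since $\alpha(0)=\beta(0)=1$, we have $u_1(\nu')\to1$ and $u_{i+1}(\nu')\to u_i(\nu)$. By \eqref{lim1} the limit is
$$
I(\lambda,\nu)+U_\nu I(\lambda,\nu)=(D_\lambda+1)I(\lambda,\nu),
$$
which is \eqref{kb}.
\end{proof}

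\subsubsection{\bf The exchange relation}\label{s3}

For $\nu\in\Z^n$, $\mu\in\Z^{n-1}$ and $k\geq0$ put
\begin{align*}
L_k(\nu,\mu)&=\sum_{\lambda\in\Z^n,\ |\lambda|=|\nu|+k}I(\lambda,\nu)N(\lambda)I(\lambda,\mu),\\
M_k(\nu,\mu)&=\sum_{\kappa\in\Z^{n-1},\ |\kappa|=|\mu|-k}I(\nu,\kappa)N(\kappa)I(\mu,\kappa).
\end{align*}
These sums are finite, since nonzero terms have $\lambda_i\geq\nu_i$ and $\kappa_i\leq\mu_i$ for all $i$. Let $L=\sum_kL_kz^k$ and $M=\sum_kM_kz^k$. By \eqref{qbin} and \eqref{g},
$$
G(z):=\sum_{k\geq0}g(q^k)z^k=g(1)\frac{(tz;q)_\infty}{(z;q)_\infty}.
$$

\begin{proposition}\label{exchange}
For all $n\geq1$, $\nu\in\Z^n$ and $\mu\in\Z^{n-1}$,
$$
L(\nu,\mu)=G(z)M(\nu,\mu).
$$
\end{proposition}

\begin{proof}
We use induction on $n$. For $n=1$ we have $L=G$ and $M=1$. Let $n\geq2$, fix $k$, and let $R(\nu,\mu)$ be the coefficient of $z^k$ in $L-GM$.

\emph{Step 1. For all $\nu$ and $\mu$, $R(\nu+pe_1,\mu+pe_1)\to0$ as $p\to\infty$.}
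Shift the summation variables $\lambda$ and $\kappa$ by $pe_1$. Each coefficient of $L$ and $M$ is then a sum over a finite set independent of $p$. By \eqref{lim2}, coefficient by coefficient,
$$
L(\nu+pe_1,\mu+pe_1)\to C(z)L(\bar\nu,\bar\mu),\qquad
M(\nu+pe_1,\mu+pe_1)\to C(z)M(\bar\nu,\bar\mu),
$$
where both limits contain the same series
$$
C(z)=\sum_{a\geq0}g(q^a)\,g(q^{a+\nu_1-\mu_1})z^a.
$$
Here $a=\lambda_1-\nu_1$ for $L$, and $a=\mu_1-\kappa_1$ for $M$. The induction hypothesis gives the claim.

\emph{Step 2. $U_\nu R=(D_\mu+1)R$.}
By \eqref{kb}, Lemma \ref{adjoint} and \eqref{ka}, in this order, for every $l\geq0$,
\begin{align*}
U_\nu L_l&=\sum_{|\lambda|=|\nu|+l+1}N(\lambda)\,[D_\lambda I(\lambda,\nu)]\,I(\lambda,\mu)\\
&=\sum_{|\lambda|=|\nu|+l}N(\lambda)\,I(\lambda,\nu)\,U_\lambda I(\lambda,\mu)=(D_\mu+1)L_l.
\end{align*}
The same three facts in the opposite order give
\begin{align*}
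(U_\nu-1)M_l&=\sum_{|\kappa|=|\mu|-l}N(\kappa)\,[D_\kappa I(\nu,\kappa)]\,I(\mu,\kappa)\\
&=\sum_{|\kappa|=|\mu|-l-1}N(\kappa)\,I(\nu,\kappa)\,U_\kappa I(\mu,\kappa)=D_\mu M_l.
\end{align*}
The claim follows because $R$ is a linear combination of $L_k,M_0,\dots,M_k$ with constant coefficients.

\emph{Step 3. $R=0$.}
A nonzero term of $L_k$ has $\mu_1\leq\lambda_1\leq\nu_1+k$. A nonzero term of $M_l$ has $\mu_1-l\leq\kappa_1\leq\nu_1$. So $R(\nu,\mu)\neq0$ forces $\mu_1-\nu_1\leq k$, and it also forces $\nu$ and $\mu$ to be nonincreasing.

Suppose that $R\neq0$. Among the pairs with $R(\nu,\mu)\neq0$, choose one with $\mu_1-\nu_1$ maximal. Evaluate the equation of Step 2 at $(\nu,\mu+e_1)$. By maximality, all terms vanish except two:
$$
u_1(\nu)\,R(\nu+e_1,\mu+e_1)=d_1(\mu+e_1)\,R(\nu,\mu).
$$
By \eqref{ineq}, $|R(\nu+e_1,\mu+e_1)|\geq|R(\nu,\mu)|$. The new pair is again maximal, so we may repeat the argument. Thus
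$$
|R(\nu+pe_1,\mu+pe_1)|\geq|R(\nu,\mu)|>0\qquad\text{for all }p\geq0,
$$
which contradicts Step 1.
\end{proof}

\subsubsection{\bf Final step}\label{s4}

For $\pi\in\cP(r,c)$ and $-r\leq k\leq c$, let $\lambda^k$ list the entries $\pi(i,i+k)$ with $i\leq r$ in order of increasing $i$, zeros included. It has $r+k$ entries if $k\leq0$, and $r$ entries if $k\geq0$. This identifies $\cP(r,c)$ with the set of chains
$$
\emptyset=\lambda^{-r}\prec\dots\prec\lambda^{-1}\prec\lambda^0\succ\lambda^1\succ\dots\succ\lambda^c=(0,\dots,0)
$$
of integer vectors of these lengths. Put
$$
W(\pi)=\prod_{i=1}^rI(\lambda^{1-i},\lambda^{-i})\prod_{j=1}^cI(\lambda^{j-1},\lambda^j)\prod_{k=-r}^{c-1}N(\lambda^k).
$$
We claim that, with $0$ denoting the zero plane partition,
\begin{equation}\label{FW}
F_\pi(q,t)=W(\pi)/W(0).
\end{equation}

By \eqref{g}, the right side is $W(\pi)$ with every $g(q^nt^m)$ replaced by $f(n,m)$. On the left side, \eqref{F} equals $1$ when $v=0$, so positions with entry zero may be included freely. In \eqref{F} the factors with $i+m>r$ equal $1$, and for $i+m=r$ the two terms involving row $r+1$ cancel. Hence only pairs of positions in the first $r$ rows remain.

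The numerators contain one term for each pair of positions on adjacent diagonals, and these terms form the factors $I$. The denominators contain $f(0,0)=1$ and, for each pair of positions $d\geq1$ steps apart on one diagonal, the terms $f(\cdot,d)f(\cdot,d-1)$. These form the factors $N$. This proves \eqref{FW}.

\begin{proposition}\label{multi}
As formal power series,
$$
\sum_{\pi\in\cP(r,c)}F_\pi(q,t)\prod_{i=1}^rx_i^{|\lambda^{1-i}|-|\lambda^{-i}|}\prod_{j=1}^cy_j^{|\lambda^{j-1}|-|\lambda^j|}
=\prod_{i=1}^r\prod_{j=1}^c\frac{(tx_iy_j;q)_\infty}{(x_iy_j;q)_\infty}.
$$
\end{proposition}

\begin{proof}
Consider functions whose values are power series in the $y_j$, with coefficients that are Laurent polynomials in the $x_i$. For $\nu\in\Z^n$ define
\begin{align*}
(K(x)\xi)(\nu)&=\sum_{\kappa\in\Z^{n-1}}x^{|\nu|-|\kappa|}I(\nu,\kappa)N(\kappa)\xi(\kappa),\\
(H(y)\xi)(\nu)&=\sum_{\lambda\in\Z^n}y^{|\lambda|-|\nu|}I(\lambda,\nu)N(\lambda)\xi(\lambda).
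\end{align*}
The first sum is finite, and the second is finite in each degree in $y$. The coefficient of $x^{|\nu|-|\mu|}N(\mu)\xi(\mu)$ in $(H(y)K(x)\xi)(\nu)$ is $L(\nu,\mu)$ at $z=xy$. In $(K(x)H(y)\xi)(\nu)$ it is $M(\nu,\mu)$ at $z=xy$. So Proposition \ref{exchange} says that
$$
H(y)K(x)=G(xy)K(x)H(y).
$$

Let $\mathbf 1$ be the function $1$ on $\Z^0$. By \eqref{FW}, the sum in the statement, multiplied by $W(0)$, is the value at $(0,\dots,0)$ of
$$
H(y_c)\cdots H(y_1)K(x_1)\cdots K(x_r)\mathbf 1=\prod_{i,j}G(x_iy_j)\cdot K(x_1)\cdots K(x_r)\mathbf 1.
$$
Here we moved every $H$ to the right and used $H(y)\mathbf 1=\mathbf 1$. The value of $K(x_1)\cdots K(x_r)\mathbf 1$ at $(0,\dots,0)$ is a constant, since only zero vectors contribute to it. So the two sides of the proposition agree up to a constant factor. Both equal $1$ when all $y_j=0$, so that factor is $1$.
\end{proof}

Take $x_i=s^{i-1}$ and $y_j=s^j$. The monomial attached to $\pi$ becomes $s^{\sum_k|\lambda^k|}=s^{|\pi|}$, and $x_iy_j=s^{i+j-1}$. This proves Theorem A.

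\subsection{Hall--Littlewood's case}\label{sB}

At $q=0$ we have $f(0,m)=1$, and $f(n,m)=1-t^{m+1}$ for $n\geq1$. So we may set $q=0$ in the coefficients of Theorem A, and \eqref{qbin} becomes $(1-tz)/(1-z)$. Theorem B then follows from the next proposition. The counting argument is that of \cite{V}, and we include it for completeness.

\begin{proposition}\label{HL}
For every $\pi\in\cP$, $F_\pi(0,t)=A_\pi(t)$.
\end{proposition}

\begin{proof}
Let $B$ be a border component with entry $v$ and level $h$, and let $(i,j)\in B$. The $m$th factor of \eqref{F} involves a $2\times2$ block of entries. All four equal $v$ if $m<h-1$, and all four are less than $v$ if $m\geq h$. In both cases the factor is $1$ at $q=0$.

For $m=h-1$ the factor is $(1-t^h)^{1-e}$, where $e$ counts how many of $\pi(i+h,j+h-1)$ and $\pi(i+h-1,j+h)$ equal $v$. The first equals $v$ exactly when $(i+1,j)\in B$, and the second exactly when $(i,j+1)\in B$. So the sum of $e$ over $B$ is the number of adjacent pairs of boxes in $B$.

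The set $B$ is connected and meets each diagonal at most once, so it is a path. It therefore has $|B|-1$ adjacent pairs, and it contributes $1-t^h$ to $F_\pi(0,t)$.
\end{proof}

\section{The shifted MacMahon's formula}\label{sC}

A plane partition is \emph{strict} if the nonzero entries on each diagonal are distinct. Let $\mathcal{SP}(r,c)$ be the set of strict elements of $\cP(r,c)$. Let $k(\pi)$ be the number of maximal connected sets of boxes with a common entry, and let $\operatorname{tr}(\pi)=\sum_i\pi(i,i)$. The following formula is proved bijectively in \cite[Section 3]{V}. It also follows at once from the results above.

\begin{corollary}
$$
\sum_{\pi\in\mathcal{SP}(r,c)}2^{k(\pi)}x^{\operatorname{tr}(\pi)}s^{|\pi|}
=\prod_{i=1}^r\prod_{j=1}^c\frac{1+xs^{i+j-1}}{1-xs^{i+j-1}}.
$$
\end{corollary}

\begin{proof}
Proposition \ref{multi} is, coefficient by coefficient, an identity of rational functions of $q$ and $t$. Take $x_i=s^{i-1}$, $y_j=xs^j$ and $q=0$, apply Proposition \ref{HL}, and put $t=-1$. If $\pi$ is not strict, it has a box of level $2$, so $A_\pi(-1)=0$. If $\pi$ is strict, all its boxes have level $1$, so $A_\pi(-1)=2^{k(\pi)}$.
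\end{proof}

\begin{thebibliography}{BDKK2}

\bibitem[BDKK1]{BDKK1} N. Belousov, S. Derkachov, S. Kharchev and S. Khoroshkin, \emph{Baxter operators in Ruijsenaars hyperbolic system I. Commutativity of $Q$-operators}, arXiv:2303.06383.

\bibitem[BDKK2]{BDKK2} N. Belousov, S. Derkachov, S. Kharchev and S. Khoroshkin, \emph{Hypergeometric identities related to Ruijsenaars systems}, arXiv:2303.07350.

\bibitem[CSV]{CSV} S. Corteel, C. Savelief and M. Vuleti\'c, \emph{Plane overpartitions and cylindric partitions}, arXiv:0903.2039.

\bibitem[FW]{FW} O. Foda and M. Wheeler, \emph{Hall--Littlewood plane partitions and KP}, Int. Math. Res. Not. (2009), 2597--2619.

\bibitem[HLNR]{HLNR} M. Halln\"as, E. Langmann, M. Noumi and H. Rosengren, \emph{Higher order deformed elliptic Ruijsenaars operators}, Comm. Math. Phys. 392 (2022), 659--689.

\bibitem[KN]{KN} Y. Kajihara and M. Noumi, \emph{Multiple elliptic hypergeometric series. An approach from the Cauchy determinant}, Indag. Math. 14 (2003), 395--421.

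\bibitem[LSW]{LSW} R. Langer, M. J. Schlosser and S. O. Warnaar, \emph{Theta functions, elliptic hypergeometric series, and Kawanaka's Macdonald polynomial conjecture}, SIGMA 5 (2009), 055.

\bibitem[Mac]{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd edition, Oxford University Press, 1995.

\bibitem[NS]{NS} M. Noumi and J. Shiraishi, \emph{A direct approach to the bispectral problem for the Ruijsenaars--Macdonald $q$-difference operators}, arXiv:1206.5364.

\bibitem[O]{O} S. Okada, \emph{$(q,t)$-deformations of multivariate hook product formulae}, J. Algebraic Combin. 32 (2010), 399--416.

\bibitem[OR]{OR} A. Okounkov and N. Reshetikhin, \emph{Correlation function of Schur process with application to local geometry of a random 3-dimensional Young diagram}, J. Amer. Math. Soc. 16 (2003), 581--603.

\bibitem[R]{R} S. N. M. Ruijsenaars, \emph{Complete integrability of relativistic Calogero--Moser systems and elliptic function identities}, Comm. Math. Phys. 110 (1987), 191--213.

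\bibitem[SV]{SV} F. Schreier-Aigner and J. Valencia-Porras, \emph{Equivalence of a $(q,t)$-RSK and a $(q,t)$-Bender--Knuth involution}, arXiv:2612.11946.

\bibitem[V]{V} M. Vuleti\'c, \emph{A generalization of MacMahon's formula}, Trans. Amer. Math. Soc. 361 (2009), 2789--2804; arXiv:0707.0532.

\end{thebibliography}

\end{document}
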